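# Conjugacy, twisted conjugacy and membership in all finitely generated subgroups of Houghton's groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox proved that every group commensurable with a Houghton group $H_n$ has solvable conjugacy problem. We prove that every finitely generated group that virtually *embeds* in some $H_n$ has solvable conjugacy problem, and even solvable simultaneous twisted conjugacy problem. We also solve the subgroup membership problem in $H_n$ for all $n$. Both results follow from an algorithm for membership in a product of two "synchronous" subgroups. Without that hypothesis, the product problem is undecidable in $H_n$ for $n\ge4$.

## 1. Introduction

Let $\mathbb N=\{0,1,\dots\}$ and let $X=X_n=\{1,\dots,n\}\times\mathbb N$, a union of $n$ *rays*. Permutations act on the right. Let $\widehat H_n$ be the group of permutations $g$ of $X$ for which there are $\sigma_g\in S_n$ and $t(g)\in\mathbb Z^n$ with
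$$(i,m)g=(i\sigma_g,\;m+t_i(g))\qquad\text{for all large }m.$$
An element is specified by $\sigma_g$, $t(g)$ and a finite table. Houghton's group $H_n$ is the kernel of $\sigma$, and $\widehat H_n=H_n\rtimes S_n$. On $H_n$, the map $t$ is a homomorphism to the zero-sum vectors, with kernel the group $\operatorname{FSym}(X)$ of finitary permutations.

### Previous results

Antolín, Burillo and Martino [1] solved the conjugacy problem in $H_n$ for $n\ge2$. Cox [5] solved the twisted conjugacy problem in $H_n$ and, as his main theorem, the conjugacy problem in every group commensurable with $H_n$. I know of no later extension of that theorem. Cox, Kropholler and Martino [6] described the subgroups of full Hirsch length up to commensurability, for $n\ge3$.

For finite $F$, subgroup membership is decidable in $F\wr\mathbb Z$ (Lohrey, Steinberg and Zetzsche [11]) and in $F\wr\mathbb Z^d$ (Dong [8]). Membership problems in $H_2=\operatorname{FSym}(\mathbb Z)\rtimes\mathbb Z$ are the subject of the recent preprint [16]. I have not seen its full text and use nothing from it. I claim no novelty for the case $n=2$ of Theorem B.

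### New results

**Theorem A.** *There is an algorithm which, given $n$, finitely many generators of a subgroup $G\le\widehat H_n$, automorphisms $\varphi_1,\dots,\varphi_k$ of $G$ (by the images of the generators), and elements $a_j,b_j\in G$, decides whether some $x\in G$ satisfies*
$$(x\varphi_j)^{-1}a_jx=b_j\qquad(1\le j\le k).$$
*Consequently, the conjugacy, simultaneous conjugacy and twisted conjugacy problems are solvable in every finitely generated group with a finite-index subgroup that embeds in a Houghton group.*

This contains both of Cox's theorems above. The class covered is closed under finitely generated subgroups, finite direct products and finite extensions. For example, it contains every finitely generated subgroup of a finite product of groups $H_n$, $F\wr\mathbb Z$ and $F\wr_{X_n}H_n$, with $F$ finite. In general, solvability of the conjugacy problem does not pass to finitely generated subgroups, even for a product of two free groups [13].

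**Theorem B.** *There is an algorithm which, given $n$ and $g,g_1,\dots,g_k\in\widehat H_n$, decides whether $g\in\langle g_1,\dots,g_k\rangle$.*

Call $G\le\widehat H_n$ **synchronous** if any two of the homomorphisms $t_i:G\cap H_n\to\mathbb Z$ that are positive multiples of each other are equal. This can be tested on any finite-index subgroup. Every subgroup of $H_2$ is synchronous, since there $t_1=-t_2$.

**Theorem C.** *There is an algorithm which, given $n$, finitely generated synchronous subgroups $A,B\le\widehat H_n$ and $g\in\widehat H_n$, decides whether $g\in BA$.*

**Theorem D.** *For $n\ge4$ there are finitely generated metabelian subgroups $A,B\le H_n$, with $A$ synchronous, such that membership in $BA$ is undecidable. Moreover, Theorem A becomes false if $a_1,b_1$ may be arbitrary elements of $\widehat H_8$, even for a fixed $G\le H_8$, $k=1$ and $\varphi_1=\mathrm{id}$.*

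We obtain no complexity bounds, and we leave open membership in $BA$ for arbitrary finitely generated $A,B\le H_3$.

### Method and tools

We show that the finitary part of a synchronous group has finite index in the finitary automorphism group of a periodic relational structure (§4). Theorem C then becomes a question about isomorphisms of such structures. We bound how far an isomorphism needs to move points (§3), and finish with finite automata (§5).

Subdividing rays is a device from [5] (see also [3]). Reducing translation lengths by means of automorphisms extends the centraliser arguments of [1, 5]. We use three classical theorems, and a theorem of Minsky stated in §7.

* **Jordan–Wielandt** [7, §3.3]. A primitive group on an infinite set $\Omega$ that contains a nontrivial finitary permutation contains the finitary alternating group $\operatorname{Alt}(\Omega)$.
* **Neumann's lemma** [15]. If all orbits of a permutation group are infinite, then every finite set is moved off itself by some element.
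* **Büchi** [2]. The weak monadic second-order theory of $(\mathbb N,<)$ is decidable. Every property of tuples of finite sets that is recognised by a finite automaton is effectively definable in this logic.

## 2. Periodic structures

The *level* of a point is $\ell(i,m)=m$, and the *shift* is $s:(i,m)\mapsto(i,m+1)$. The *displacement* of $g$ is $\|g\|=\max_y|\ell(yg)-\ell(y)|$. For $v\in\mathbb Z^n$ put $|v|=\max_i|v_i|$. For $G\le\widehat H_n$ put
$$G_{\rm fin}=G\cap\operatorname{FSym}(X),\qquad G[q]=\{g\in G\cap H_n: t(g)\in q\mathbb Z^n\}.$$
The subgroup $G[q]$ is normal of finite index. Generators and a transversal for it are computable from generators of $G$ by Schreier's method.

**Subdivision.** Given positive integers $d_1,\dots,d_n$, split ray $i$ into $d_i$ rays by renaming $(i,d_im+r)$ as $((i,r),m)$, for $0\le r<d_i$. Put $n'=\sum d_i$. An element $g$ with $d_{i\sigma_g}=d_i$ for all $i$ becomes an element of $\widehat H_{n'}$. If $g\in H_n$ and $d_i\mid t_i(g)$ for all $i$, it becomes an element of $H_{n'}$ with translation lengths $t_i(g)/d_i$.

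**Definability.** "Formula" and "definable" refer to the logic in Büchi's theorem. A finitary permutation $f$ with $\|f\|\le K$ is coded by the finite sets
$$\{m:(i,m)f=(j,m+k)\ne(i,m)\},\qquad 1\le i,j\le n,\quad |k|\le K.$$
We can therefore quantify over such permutations. We can also express equations between products of them, their inverses and fixed elements of $\widehat H_n$. Call $S\subseteq\operatorname{FSym}(X)$ **regular** if, given $K$, we can compute a formula defining $\{f\in S:\|f\|\le K\}$.

**Structures.** A *structure* $M$ is a finite list of relations on $X$, each of finite positive arity. Two points are *adjacent* if they occur in a common tuple of $M$. Paths, distances and components refer to this graph. Write $\operatorname{FAut}(M)$ for the group of finitary automorphisms.

Call $M$ **periodic** if there is $p\ge1$ such that adjacent points differ in level by at most $p$, and
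$$\bar y\in R\iff\bar ys^p\in R$$
for every relation $R$ and every tuple $\bar y$ with all levels at least $p$. Such a structure is specified by finite data, and its relations are definable.

Call $M$ **neat** if there are a shift-invariant structure $\widetilde M$ on $\{1,\dots,n\}\times\mathbb Z$ and a number $r_0\ge1$ such that:

1. $M$ and $\widetilde M$ have the same tuples through every point of level at least $r_0$;
2. adjacent points of $\widetilde M$ differ in level by at most $1$;
3. every infinite component of $\widetilde M$ is shift-invariant.

Changing finitely many tuples preserves neatness and does not change $\widetilde M$.

**Lemma 2.1.** *Given a periodic $M$, one can compute a number such that subdividing every ray into that many rays makes $M$ neat.*

*Proof.* Subdividing by the period gives (1) and (2), with $n'$ rays say. An infinite component of $\widetilde M$ meets all sufficiently high levels or all sufficiently low levels. So there are at most $2n'$ infinite components, and $s$ permutes them. Subdividing again by $(2n')!$ gives (3). ∎

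Let $M$ be neat. The union of the shifts of a component of $\widetilde M$ has the form $E\times\mathbb Z$. These sets $E$, the **bundles**, partition $\{1,\dots,n\}$.

A bundle is **solid** if $E\times\mathbb Z$ is connected, and **scattered** otherwise. In a scattered bundle the components are finite and are shifts of one another. Each meets each line $\{i\}\times\mathbb Z$, $i\in E$, exactly once, since meeting a line twice would make it invariant under a nontrivial power of $s$. Thus a component of $\widetilde M$ is finite exactly when it has at most $n$ points. The bundles and their kinds are therefore computable.

Compute $\delta\ge1$ such that, in each solid bundle of $\widetilde M$, points whose levels differ by at most $1$ are at distance at most $\delta$. Put
$$r=r_0+\delta+n,\qquad T_m(E)=E\times[m,\infty).$$
Then:

> **(†)** If $E$ is solid and $m\ge r$, any two points of $T_m(E)$ are joined in $M$ by a path inside $T_{m-\delta}(E)$.

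The finite components of $\widetilde M$ lying in levels at least $r_0$ are components of $M$. Call them *standard*, and number those in each scattered bundle $0,1,2,\dots$ outwards. Every other finite component of $M$ lies below level $r$. Each infinite component of $M$ consists of the tails $T_r(E)$ of some solid bundles and some points below level $r$.

In particular, the components of any periodic structure $M$ are computable, and the finite ones have finitely many isomorphism types $\tau$. Let $\Omega_\tau$ be the set of components of type $\tau$, and $L_\tau$ the automorphism group of one of them. The finitary automorphisms supported on finite components form the group
$$\prod_\tau L_\tau\wr\operatorname{FSym}(\Omega_\tau).\tag{2.1}$$
All wreath products are restricted. For infinite $\Omega_\tau$, let
$$\theta_\tau:L_\tau\wr\operatorname{FSym}(\Omega_\tau)\to L_\tau^{\rm ab}\times\{\pm1\}$$
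record the product of the base coordinates and the sign. Define $D(M)=\prod\ker\theta_\tau$, the product being over the types with $\Omega_\tau$ infinite.

**Lemma 2.2.** *Let $M$ be periodic.*

*(a) $D(M)$ is normal in $\operatorname{Aut}(M)$ and lies in every finite-index subgroup of $\operatorname{FAut}(M)$.*

*(b) The group (2.1) equals $D(M)F_0$ for a computable finite group $F_0$.*

*(c) $D(M)$ is regular, uniformly in $M$.*

*Proof.* (a) A finite-index normal subgroup of $L_\tau\wr\operatorname{FSym}(\Omega_\tau)$ contains the infinite simple group $\operatorname{Alt}(\Omega_\tau)$. Hence it contains every base element with entries $l^{-1},l$ in two coordinates and $1$ elsewhere. These elements and $\operatorname{Alt}(\Omega_\tau)$ generate $\ker\theta_\tau$. So $\ker\theta_\tau$ is the smallest finite-index subgroup of its factor, and both claims follow.

(b) Take the automorphisms supported on two chosen components of each infinite $\Omega_\tau$ and on all components of each finite $\Omega_\tau$.

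(c) Order points by level and then by ray, and order finite components by their least points. Identify each finite component with a fixed model of its type by the lexicographically first isomorphism. These choices are eventually periodic.

Let $f\in\operatorname{FAut}(M)$ have $\|f\|\le K$. Its base coordinate at a component is determined by its restriction to that component. An inversion of the induced permutation of $\Omega_\tau$ involves two components whose levels differ by a computably bounded amount. So a finite automaton reading the code of $f$ level by level can compute every $\theta_\tau(f)$. It can also check that $f$ is supported on the components belonging to infinite sets $\Omega_\tau$. ∎

## 3. Bounding isomorphisms

In this section $M$ and $M'$ are neat structures with the same $\widetilde M$ and $r_0$. An *isomorphism* is an element $x\in H_n$ with $Mx=M'$. *Bounded* means bounded by a number computable from $M$ and $M'$.

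Put $c_0=r+\delta$. For a bundle $E$, let $\ell_E(z)=\ell(z)$ if $z\in E\times\mathbb N$, and $\ell_E(z)=0$ otherwise.

**Lemma 3.1.** *Let $x$ be an isomorphism.*

*(a) On each bundle $E$, the numbers $t_i(x)$ have a common value $t_E(x)$.*

*(b) If $E$ is solid and $y\in T_r(E)$, then $\ell_E(yx)\ge\ell(y)+t_E(x)-c_0$.*

*(c) If $y$ lies in an infinite component, then $|\ell(yx)-\ell(y)|\le|t(x)|+c_0$.*

*Proof.* (a) The map $(i,m)\mapsto(i,m+t_i(x))$ commutes with $s$ and preserves $\widetilde M$ at high levels. So it and all its powers are automorphisms of $\widetilde M$. Adjacent points differ in level by at most $1$, so $t_i(x)=t_j(x)$ whenever lines $i$ and $j$ contain adjacent points.

(b) Put $m=\ell(y)$, $k=\ell_E(yx)$ and $S=T_m(E)x$. A point of $T_m(E)$ with a neighbour outside $T_m(E)$ has level $m$, so it is within distance $\delta$ of $y$. Hence every point of $S$ with an $M'$-neighbour outside $S$ lies in the ball of radius $\delta$ about $yx$.

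That ball meets $E\times\mathbb N$ only at levels at most $\max(k,r_0)+\delta<k+r$. By (†), the tail $T_{k+c_0}(E)$ is therefore contained in $S$ or disjoint from $S$. It is contained in $S$, since $S$ contains almost all of $E\times\mathbb N$.

For large $h$, the map $x$ carries $T_h(E)$ onto $T_{h+t_E(x)}(E)$. Thus
$$E\times[k+c_0,\;h+t_E(x))\subseteq\big(E\times[m,h)\big)x.$$
Comparing cardinalities gives $m+t_E(x)\le k+c_0$.

(c) The inequality $\ell(yx)\ge\ell(y)-|t(x)|-c_0$ follows from (b) if $\ell(y)\ge r$, and is trivial otherwise. Apply it also to $x^{-1}$. ∎

**Lemma 3.2.** *One can compute $c$ with the following property. For every isomorphism $x$ there are $w_1,\dots,w_k\in\operatorname{Aut}(M)\cap H_n$ with $|t(w_j)|\le c$, such that $t(x)$ is within distance $c$ of the subgroup generated by the vectors $t(w_j)$.*

*Proof.* **Scattered bundles.** Suppose the standard components of distinct scattered bundles $E,E'$ have the same type $\tau$. Move those of $E$ one step outwards, move those of $E'$ one step inwards, and send component $0$ of $E'$ to component $0$ of $E$. This is an automorphism with translation $1$ on $E$, $-1$ on $E'$ and $0$ elsewhere.

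Let $\nu_\tau,\nu'_\tau\le nr$ count the nonstandard components of type $\tau$ in $M$ and $M'$. Since $x$ matches the components of type $\tau$ bijectively,
$$\sum_{E\text{ of type }\tau}t_E(x)=\nu_\tau-\nu'_\tau.\tag{3.1}$$
So the automorphisms just described reduce the scattered coordinates of $t(x)$ to bounded ones.

**Solid bundles.** Let $C$ be an infinite component of $M$. Then $C'=Cx$ is the component of $M'$ with the same tails, and counting points gives
$$\Big|\sum_{T_r(E)\subseteq C}|E|\,t_E(x)\Big|\le nr.\tag{3.2}$$
We will choose a computable constant $\kappa$. If $t_E(x)\ge-\kappa$ for all bundles of $C$, then (3.2) bounds all these numbers.

Suppose instead that $t_E(x)<-\kappa$ for some bundle $E$ of $C$. We show that $C$ has exactly two bundles, and that there is an automorphism $w\in H_n$ of $M$, supported on $C$, with $t(w)$ bounded and $t_E(w)>0$. This suffices. Subtracting a multiple of $t(w)$ makes the $E$-coordinates of $t(x)$ bounded and leaves the sum in (3.2) unchanged, so the coordinates on the other bundle become bounded too.

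*Step 1: the constants.* Put $\pi=(n(2\delta+1))^{2n}$ and $b=\delta\pi+r_0$. Choose $a\ge r+\pi+2$ so large that any two tails of $C$ other than that of $E$ are joined by a path avoiding $T_a(E)$.

Fix $y'\in E\times\{r\}$. By Lemma 3.1(b) applied to $x^{-1}$, we have $\ell_E(y'x^{-1})\ge r+\kappa-c_0$. The points of $C'$ of level at most $b$ are at bounded distance from $y'$. So we can choose $\kappa$, independently of $x$, so that all their preimages lie in $T_a(E)$. That is,
$$\ell(zx)>b\qquad\text{for all }z\in C\setminus T_a(E).\tag{3.3}$$

If $C$ had two bundles other than $E$, we could join very high points of them by a path avoiding $T_a(E)$. By (3.3), its image would join different bundles while staying above level $r_0$. This is impossible, so $C$ has at most one other bundle.

*Step 2: a repeated pattern.* Fix $i_0\in E$. For $r\le m\le r+\pi$ let $k_m=\ell((i_0,m)x)$, and consider the map
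$$E\times\{0,1\}\to\{1,\dots,n\}\times[-\delta,\delta],\qquad z\mapsto zs^mxs^{-k_m}.$$
Its values lie in the stated set, by (3.3) and because $E\times\{m,m+1\}$ has diameter at most $\delta$.

There are at most $\pi$ such maps, so those for some $m$ and $m+d$ coincide, where $1\le d\le\pi$. Put $d'=k_{m+d}-k_m$. Then $|d'|\le\delta\pi$ and
$$zs^dx=zxs^{d'}\qquad\text{for }z\in E\times\{m,m+1\}.\tag{3.4}$$

*Step 3: the automorphism.* Define $w$ on $C$ by
$$zw=\begin{cases}zs^d,&z\in T_m(E),\\ zxs^{d'}x^{-1},&z\in C\setminus T_{m+2}(E).\end{cases}$$
In the second line, both $zx$ and $zxs^{d'}$ have level greater than $r_0$, by (3.3). The two rules agree on their overlap, by (3.4).

Each point $z$ lies, together with all its neighbours, in the domain of one rule. Hence $w$ maps the neighbours of $z$, and the tuples through $z$, bijectively onto those of $zw$. So $w$ is a covering map from the connected graph $C$ to itself, and all its fibres have the same size.

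Far out, $w$ translates $E$ by $d$ and the other bundle, if there is one, by $d'$. So almost all fibres are singletons, and $w$ is bijective. Extended by the identity, it is an automorphism of $M$ in $H_n$ with bounded translation vector. Its translation lengths sum to zero and $d>0$, so the other bundle exists. ∎

**Lemma 3.3.** *Given $v\in\mathbb Z^n$, one can compute $K$ such that, for every isomorphism $x$ with $t(x)=v$, the coset $D(M)x$ contains an element of displacement at most $K$.*

*Proof.* Lemma 3.1(c) deals with the infinite components.

Define an isomorphism $x_0$ between the unions of the finite components as follows. For $j\ge|v|$, translate standard component $j$ of $E$ onto standard component $j+t_E(x)$. By (3.1), the finitely many remaining components of $M$ and $M'$ can be matched by type. Their levels, and hence the displacement of $x_0$, are bounded computably in terms of $M,M',v$.

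On the finite components, $xx_0^{-1}$ is a finitary automorphism of $M$. By Lemma 2.2(b) it equals $d^{-1}f$ with $d\in D(M)$ and $f\in F_0$. So $dx=fx_0$ there. ∎

Taking $M'=M$ and $v=0$, and undoing the subdivision of Lemma 2.1, gives the following.

**Corollary 3.4.** *For every periodic $M$ one can compute $K_M$ such that each coset of $D(M)$ in $\operatorname{FAut}(M)$ contains an element of displacement at most $K_M$.*

## 4. The structure of finitely generated subgroups

**Theorem 4.1.** *Let $G\le\widehat H_n$ be finitely generated and synchronous, and put $N=G_{\rm fin}$. There are $q\ge1$ and a periodic structure $M$ preserved by $G[q]$ such that:*

*(a) $N$ has finite index in $\operatorname{FAut}(M)$;*

*(b) $N=D(M)U$ for a definable set $U$ of finitary permutations of uniformly bounded displacement.*

The proof occupies this section. Nothing in it needs to be effective.

We may assume $G\le H_n$. Since $G/N$ is finitely generated abelian, $N$ is the normal closure in $G$ of a finite set. Hence $N$ is generated by elements whose supports have uniformly bounded size.

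Call ray $i$ *moving* if $t_i(G)\ne0$. Almost all points of the other rays are fixed by $G$. A moving ray meets only finitely many orbits, and almost all its points have infinite orbits. So $G$ has finitely many nontrivial orbits, and the union $X^*$ of its infinite orbits differs from the union of the moving rays by a finite set.

### 4.1. Invariant relations

The next lemma is the only place where synchrony is used.

**Lemma 4.2.** *A $G$-invariant relation $R$ on $X^*$, in which each point belongs to only finitely many tuples, is periodic.*

*Proof.* Fix moving rays $i,j$. If $t_i\ne t_j$ on $G$, they are not positive multiples of each other, so we can choose $g\in G$ with $t_i(g)<0<t_j(g)$. If $t_i=t_j$, choose $g$ with $t_i(g)<0$. Let $g$ act by translations at all levels at least $h$.

Let $(i,m)$ and $(j,m')$ be adjacent, with $m,m'\ge h$. Apply $g$ repeatedly until one of the two points has level less than $h$. The result is one of finitely many adjacent pairs. In the first case the level on ray $j$ has only increased, so $m'$ is bounded and there are finitely many such pairs. In the second case the difference of levels has not changed, so $|m-m'|$ is bounded.

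Thus adjacent points have bounded level difference, and all but finitely many tuples of $R$ lie on moving rays sharing a single homomorphism $t_i$. Let $p>0$ belong to $t_i(G)$ for every moving ray $i$. On such a tuple at high levels, a fixed element with $t_i=p$ acts as $s^p$, and its inverse acts as $s^{-p}$. So a large multiple of $p$ is a period. ∎

### 4.2. Infinite orbits of $N$

Let $Y\subseteq X^*$ be the union of the infinite $N$-orbits. The next lemma follows the classical theory of finitary permutation groups [15] and uses Jordan's commutator argument. Compare [6] for groups of full Hirsch length.

**Lemma 4.3.** *The set $Y$ has a $G$-invariant partition into finite sets, called cells, forming finitely many $N$-orbits, with the following property. Let $\Omega$ be the $N$-orbit of a cell $\omega$, and let $L$ be the group induced on $\omega$ by its stabiliser in $N$. Identify each cell of $\Omega$ with $\omega$ by an element of $N$. Then the subgroup $P$ of elements of $N$ supported on $\bigcup\Omega$ has finite index in $L\wr\operatorname{FSym}(\Omega)$.*

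*Proof.* *Finitely many orbits.* An infinite $N$-orbit $O$ meets some moving ray $i$ in an infinite set. Choose $g\in G$ with $t_i(g)>0$. Two high points of $O$ on this ray are congruent modulo $t_i(g)$, so some $g^k$ with $k\ge1$ stabilises $O$.

As $G/N$ is abelian, $g^k$ stabilises every $G$-translate of $O$. Each translate meets ray $i$ in an infinite set, so it contains a tail of a residue class modulo $kt_i(g)$. Thus $O$ has finitely many translates, and $N$ has finitely many infinite orbits.

*The cells.* A proper block of $N$ on $O$ is moved off itself by some generator, so it lies in the support of that generator. Proper blocks therefore have bounded size. Choose a system of maximal proper blocks on each infinite $N$-orbit. By Jordan–Wielandt, $N$ induces at least the alternating group on each system.

Let $\alpha,\alpha'$ be two of these blocks, and suppose the orbit $\Delta$ of $\alpha'$ under the stabiliser $N_\alpha$ is finite. Since $N_\alpha$ is a maximal subgroup, it is the full stabiliser of $\Delta$. So the 2-transitive action on the system of $\alpha$ is equivalent to the action on the $|\Delta|$-subsets of the system of $\alpha'$. The latter is 2-transitive only if $|\Delta|=1$. Hence $N_\alpha=N_{\alpha'}$.

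Define a cell to be the union of all blocks with a given stabiliser. A cell $\omega$ contains at most one block from each orbit, so it is finite. By the last paragraph, its pointwise stabiliser in $N$ has only infinite orbits on $Y\setminus\omega$. Thus the cell of $y$ is the set of points of $Y$ with finite $N_y$-orbit. This description shows that the partition is $G$-invariant.

Points outside $Y$ have finite $N$-orbits, so Neumann's lemma gives:

> **(∗)** Given a cell $\omega$ and finite sets $\Phi\subseteq Y\setminus\omega$ and $\Psi\subseteq X\setminus Y$, some $h\in N$ fixes $\omega\cup\Psi$ pointwise and satisfies $\Phi h\cap\Phi=\emptyset$.

*Three-cycles.* Choose $f\in N$ with $\omega f\ne\omega$. Apply (∗) with $\Psi=\operatorname{supp}f\setminus Y$ and with $\Phi$ the union of the cells other than $\omega$ that meet $\operatorname{supp}f$. Put $f'=h^{-1}fh$.

Outside $Y$, the elements $f$ and $f'$ agree. Inside $Y$, their supports meet exactly in $\omega$, which both move off itself. So $f^{-1}f'^{-1}ff'$ is a product of 3-cycles on the sets $\{y,yf,yf'\}$, for $y\in\omega$. Conjugating, we find that for any three cells of $\Omega$, the group $P$ has an element supported on them and permuting them cyclically. In particular $P$ induces at least $\operatorname{Alt}(\Omega)$.

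*The base group.* Let $l\in L$ and let $\alpha,\alpha',\alpha''\in\Omega$ be distinct. Choose $c\in P$ supported on these cells with $\alpha c=\alpha'$. Choose $f\in N$ stabilising $\alpha$ and inducing $l$ on it. By (∗), after conjugating $f$ we may assume that its support misses $\alpha'\cup\alpha''$. Then $c^{-1}f^{-1}cf\in P$ acts as $l$ on $\alpha$ and is supported on $\alpha\cup\alpha'$.

So any element of $L\wr\operatorname{Alt}(\Omega)$ can be multiplied by elements of $P$, first into the base group and then to an element supported on $\omega$. The index of $P$ is at most $2|L|$. ∎

For each $N$-orbit $\Omega$ of cells, list the points of one cell as a tuple, and let $R_\Omega$ be the $N$-orbit of that tuple. The group $G$ permutes the finitely many $N$-orbits of listings of cells. The kernel of this action has finite index and contains $N$, so it contains some $G[q]$.

**Replace $G$ by $G[q]$.** This does not change $N$, $Y$ or $X^*$, and now $G$ preserves each $R_\Omega$. The finitary automorphism group of $(Y,(R_\Omega)_\Omega)$ is
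$$F_Y=\prod_\Omega L_\Omega\wr\operatorname{FSym}(\Omega).$$
By Lemma 4.3, the subgroup $P_Y$ of elements of $N$ supported on $Y$ has finite index in $F_Y$.

### 4.3. Shift-invariant groups

Let $F$ be a finite group and $F^{(\mathbb Z)}$ the group of finitely supported functions $\mathbb Z\to F$. Write $f^{(m)}$ for $f$ shifted $m$ places to the right. For a shift-invariant subgroup $\Sigma$, put
$$\operatorname{top}\Sigma=\{f(0):f\in\Sigma,\ \operatorname{supp}f\subseteq(-\infty,0]\},$$
and define $\operatorname{bot}\Sigma$ similarly using $[0,\infty)$. Let $\Sigma^{[k]}$ be the group of elements of $F^{(\mathbb Z)}$ that agree with some element of $\Sigma$ on each interval $[m,m+k]$.

The next lemma uses leading terms, as in [8], and ideas familiar from group shifts and group codes [9, 10].

**Lemma 4.4.** *Let $\Sigma\le F^{(\mathbb Z)}$ be shift-invariant.*

*(a) $\Sigma$ is definable in weak monadic second-order logic over $(\mathbb Z,+1)$.*

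*(b) A shift-invariant subgroup $\Sigma'\le\Sigma$ with the same top and bot has finite index.*

*(c) $\Sigma$ has finite index in $\Sigma^{[k]}$ for all large $k$.*

*Proof.* (a) For $l\in\operatorname{top}\Sigma$, choose $u_l\in\Sigma$ with $u_l(0)=l$ and support in $[-j,0]$, with $j$ minimal. Take $u_1=1$. If $f\in\Sigma$ is supported in $[a,b]$ and $l=f(b)$, then $f(u_l^{(b)})^{-1}$ is supported in $[a,b-1]$.

So $\Sigma$ consists exactly of the products $\prod_m u_{l_m}^{(m)}$, taken in increasing order of $m$, with almost all $l_m=1$. Each coordinate of such a product is a fixed function of boundedly many neighbouring $l_m$. Quantifying over the sequence $(l_m)$ gives a formula.

(b) Choose elements of $\Sigma'$ realising all values in top and in bot, supported in $[-j,0]$ and $[0,j]$ respectively, for some $j$. Multiplying $f\in\Sigma$ by shifts of the first kind moves its support into $(-\infty,j]$. Multiplying next by shifts of the second kind moves it into $[0,j]$. So there are finitely many cosets.

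(c) Let $\Sigma_0$ be the product of the subgroups of $\Sigma$ supported in $(-\infty,0]$ and in $[1,\infty)$. It is normal and contains all but finitely many of the generators $u_l^{(m)}$. Since $\Sigma$ is locally finite, $\Sigma_0$ has finite index. Let $k$ be at least this index.

Let $u\in\Sigma^{[k]}$ be supported in $(-\infty,0]$, and let $f\in\Sigma$ agree with $u$ on $[0,k]$. Then $f=f_-f_+$, with supports in $(-\infty,0]$ and $(k,\infty)$ respectively. For some $0\le j<j'\le k$ we have $f^{(-j)}(f^{(-j')})^{-1}\in\Sigma_0$. The part of this element on $(-\infty,0]$ is
$$f_-^{(-j)}\big(f_-^{(-j')}\big)^{-1},$$
which therefore lies in $\Sigma$. It is supported in $(-\infty,-j]$ and has value $u(0)$ at $-j$.

Hence $\operatorname{top}\Sigma^{[k]}=\operatorname{top}\Sigma$. By symmetry the same holds for bot when $k$ is large. Now apply (b). ∎

### 4.4. Infinite orbits of $G$ on which $N$ has finite orbits

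Let $O$ be one of the finitely many $G$-orbits in $X^*\setminus Y$. Since $G/N$ is abelian, all $N$-orbits in $O$ have the same stabiliser in $G$.

Let ray $i$ meet $O$ in an infinite set. If $t_i(g)=0$, then $g$ fixes a point of $O$. If $t_i(g)\ne0$, then $g$ has an infinite cycle in $O$. So the common stabiliser is the kernel of $t_i$ on $G$, for every such $i$. Write this kernel as $\ker\chi$, with $\chi:G\to\mathbb Z$ surjective. There is then a map $\eta:O\to\mathbb Z$ with finite fibres such that
$$\eta(yg)=\eta(y)+\chi(g).$$

Collect together the orbits with the same kernel, using the same $\chi$ for all of them. This partitions $X^*\setminus Y$ into sets $Z_j$, whose homomorphisms $\chi_j$ are pairwise linearly independent.

Choose $g_j\in G$ with $\chi_j(g_j)=1$, and let $\Delta_j=Z_j\cap\eta^{-1}(0)$. Identify $\Delta_j\times\mathbb Z$ with $Z_j$ by $(y,m)\mapsto yg_j^m$. The group $\ker\chi_j$ preserves each fibre of $\eta$ in $Z_j$. It acts finitarily on $Z_j$, since it has zero translation on every ray meeting $Z_j$ infinitely. So it induces a shift-invariant group
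$$\Sigma_j\le\operatorname{Sym}(\Delta_j)^{(\mathbb Z)}.$$
Let $N_j\le\Sigma_j$ be the shift-invariant subgroup of elements of $N$ supported on $Z_j$.

**Lemma 4.5.** *$N_j$ has finite index in $\Sigma_j$.*

*Proof.* By Lemma 4.4(b) and symmetry, it suffices to show that each $l\in\operatorname{top}\Sigma_j$ lies in $\operatorname{top}N_j$. Call $f\in\ker\chi_j$ *good* if its image in $\Sigma_j$ is supported in $(-\infty,0]$ and has value $l$ at $0$.

If $f$ is good and $\chi_j(g)<0$, then $fg^{-1}f^{-1}g$ is good and lies in $N$. It acts trivially on every $G$-invariant set on which $f$ or $g$ does.

For each $j'\ne j$ there is $g$ with $\chi_j(g)<0=\chi_{j'}(g)$. It is finitary on $Z_{j'}$, so a positive power acts trivially there. Also, a positive power of $g_j^{-1}$ acts trivially on $X\setminus X^*$. Using these elements in turn, we obtain a good $f\in N$ supported on $Z_j\cup Y$.

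Let $N^Y\le F_Y$ be the group induced by $N$ on $Y$. Some positive power $g$ of $g_j^{-1}$ centralises the finite group $N^Y/P_Y$. Then $fg^{-1}f^{-1}g$ agrees on $Y$ with an element of $P_Y$. Dividing by that element gives a good element of $N_j$. ∎

By Lemmas 4.4(c) and 4.5, we can choose $k\ge1$ such that $N_j$ has finite index in $\Sigma_j^{[k]}$ for every $j$. Let $R_j$ be the $G$-orbit of a tuple listing $\Delta_j\times[0,k]$ fibre by fibre. The structure $(Z_j,R_j)$ is connected, and each point is in finitely many tuples.

A finitary automorphism of this structure sends fibres to fibres and preserves their succession, so it preserves each fibre. The tuples of $R_j$ listing a given set $\Delta_j\times[m,m+k]$ form one $\Sigma_j$-orbit. Hence
$$\operatorname{FAut}(Z_j,R_j)=\Sigma_j^{[k]}.$$

### 4.5. Proof of Theorem 4.1

The set $X\setminus X^*$ consists of tails of the nonmoving rays, fixed pointwise by $G$, and a finite invariant set $\Phi$. Let $M$ consist of the relations $R_\Omega$ and $R_j$, the successor relation on those tails, and $\Phi$ as a unary relation. Then $M$ is $G$-invariant, it is periodic by Lemma 4.2, and
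$$\operatorname{FAut}(M)=F_Y\times\prod_j\Sigma_j^{[k]}\times\operatorname{Sym}(\Phi).$$
This group contains $N$, and $N$ contains the finite-index subgroup $P_Y\times\prod_jN_j$. This proves (a).

The group $D(M)$ has finite index in $F_Y$, and it lies in $N$ by Lemma 2.2(a). So $N=D(M)U$, where $U$ is a finite union of cosets of $\prod_jN_j$.

Elements of $N_j$ have uniformly bounded displacement, since they move points within fibres, and points of one fibre are adjacent. The map $g_j$ is definable, and so is each of the finitely many lines $y\langle g_j\rangle$, for $y\in\Delta_j$. The relation "in the same fibre" is periodic by Lemma 4.2, hence definable. Using one of these lines, with successor $g_j$, as a copy of $\mathbb Z$, Lemma 4.4(a) gives a formula for $N_j$. So $U$ is definable and has uniformly bounded displacement. This proves (b). ∎

## 5. Proof of Theorem C

We do not compute the data of Theorem 4.1 directly. Instead we enumerate verifiable descriptions of overgroups, in the manner of McKinsey [12].

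Let $G\le H_n$ be finitely generated. Consider a triple $(M,U,e)$, where $M$ is a periodic structure, $U$ is a set of finitary permutations given by a displacement bound and a formula, and $e\ge1$. Put $N^*=D(M)U$. Call the triple an **envelope** of $G$ if:

1. $G$ preserves $M$, and $U\subseteq\operatorname{FAut}(M)$;
2. $N^*$ is a subgroup of index at most $e$ in $\operatorname{FAut}(M)$;
3. $G$ normalises $N^*$, and $G_{\rm fin}\le N^*$.

For an envelope, put $G^*=GN^*$. Then $t(G^*)=t(G)$ and $G^*_{\rm fin}=N^*$. Moreover $G^*$ has index at most $e$ in $G\operatorname{FAut}(M)$, so
$$w\in\operatorname{Aut}(M)\cap H_n,\quad t(w)\in t(G)\quad\Longrightarrow\quad w^{e!}\in G^*.\tag{5.1}$$

**Lemma 5.1.** *The set $N^*$ is regular, and it is decidable whether a given triple is an envelope of $G$.*

*Proof.* If $f=du$, then $\|d\|\le\|f\|+\|u\|$. So Lemma 2.2(c) shows that $N^*$ is regular. We express the three conditions in turn as sentences and apply Büchi's theorem.

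Condition (1) is directly expressible. Given (1), normality of $D(M)$ shows that $N^*$ is a subgroup exactly when $U\ne\emptyset$ and $UU^{-1}\subseteq N^*$.

By Corollary 3.4, its index is at most $e$ exactly when there are $f_1,\dots,f_e\in\operatorname{FAut}(M)$ of displacement at most $K_M$ such that $\bigcup_iN^*f_i$ contains all finitary automorphisms of displacement at most $K_M$.

It is normalised by $G$ exactly when $g^{-1}Ug\subseteq N^*$ for each generator and inverse generator $g$.

Finally, let $h_1,\dots,h_k$ generate $G$. Then $G_{\rm fin}$ is the normal closure of the commutators $[h_i,h_j]$ and the elements $h_1^{m_1}\cdots h_k^{m_k}$, where $(m_i)$ runs through a basis of the integer relations among the $t(h_i)$. We test these finitely many elements for membership in $N^*$. ∎

**Proposition 5.2.** *Given finitely generated $A,B\le H_n$ with envelopes, and $g\in\widehat H_n$, one can decide whether $g\in B^*A^*$.*

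*Proof.* Let the envelopes be $(M_A,U_A,e_A)$ and $(M_B,U_B,e_B)$. Let $M=(M_A,M_B)$ be the structure with both lists of relations. Compute $p$ such that subdividing all rays by $p$ makes $M$ neat.

*Reduction to finitary $g$.* The same triples are envelopes of $A[p]$ and $B[p]$. For transversals $a_i$ and $b_j$ of these subgroups,
$$B^*A^*=\bigcup_{i,j}b_j\,B[p]^*A[p]^*\,a_i.$$
Treating each $b_j^{-1}ga_i^{-1}$ separately, we may assume $A=A[p]$ and $B=B[p]$.

If $g\notin H_n$ or $t(g)\notin t(B)+t(A)$, the answer is no. Otherwise, multiplying $g$ on the left by an element of $B$ and on the right by an element of $A$, we may assume that $g$ is finitary.

Call an element of $A^*\cap B^*g$ a *solution*. Then $g\in B^*A^*$ exactly when a solution exists. Every solution maps $M$ to $M'=(M_A,M_Bg)$, and $M'$ differs from $M$ in finitely many tuples.

*Bounding a solution.* For this step, use the subdivided coordinates. In them $A^*,B^*\le H_{np}$, and §3 applies to $M$ and $M'$. Put $\Lambda=t(A)\cap t(B)$ and $e=e_A!\,e_B!$.

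Every solution has translation vector in $\Lambda$, and left multiplication by $A^*\cap B^*$ preserves the set of solutions. By (5.1), $A^*\cap B^*$ contains $w^e$ for every $w\in\operatorname{Aut}(M)\cap H_{np}$ with $t(w)\in\Lambda$. It also meets $\operatorname{FAut}(M)$ in a subgroup of finite index, so it contains $D(M)$.

Let $c$ be the constant of Lemma 3.2. There are finitely many pairs $(u,\Lambda_0)$ in which $u$ is an integer vector with $|u|\le c$ and $\Lambda_0$ is a group generated by integer vectors of norm at most $c$. For each pair, $\Lambda\cap(u+\Lambda_0)$ is empty or is a coset of $\Lambda\cap\Lambda_0$. Compute representatives for its finitely many classes modulo $e(\Lambda\cap\Lambda_0)$. Let $V$ be the finite set of all these representatives.

Suppose $x$ is a solution. By Lemma 3.2, $t(x)\in\Lambda\cap(u+\Lambda_0)$ for some pair in which every vector of $\Lambda_0$ is realised by an automorphism of $M$. So, for a suitable automorphism $w$ with $t(w)\in\Lambda\cap\Lambda_0$, the solution $w^ex$ has translation vector in $V$. By Lemma 3.3, multiplying further by an element of $D(M)$ gives a solution of computably bounded displacement.

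*The decision.* Return to the original coordinates, in which the displacement is still computably bounded. For each $v\in V$, find $a_v\in A$ and $b_v\in B$ with the corresponding translation vector. A solution exists exactly when, for some $v\in V$, the equation
$$fa_v=f'b_vg$$
holds for some $f\in A^*_{\rm fin}$ and $f'\in B^*_{\rm fin}$ of computably bounded displacement. Both groups are regular, so Büchi's theorem decides this. ∎

**Proof of Theorem C.** Run two searches in parallel. The first enumerates $BA$ and answers yes if it finds $g$.

The second enumerates positive integers $q,q'$ together with envelopes of $A[q]$ and $B[q']$, using Lemma 5.1. It computes transversals $a_i$ and $b_j$ of these subgroups. It answers no if Proposition 5.2 shows that
$$b_j^{-1}ga_i^{-1}\notin B[q']^*A[q]^*\qquad\text{for all }i,j.$$
This answer is correct, because $BA=\bigcup_{i,j}b_jB[q']A[q]a_i$.

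By Theorem 4.1, some choice has $A[q]^*=A[q]$ and $B[q']^*=B[q']$. So the second search halts whenever $g\notin BA$. ∎

## 6. Proofs of Theorems A and B

Let $G\le\widehat H_n$ be finitely generated. In the free group on its generators, take the intersection of the kernels of all homomorphisms to $S_n$. Let $G_0$ be the image of this intersection in $G$. It is a finite-index subgroup contained in $H_n$, with computable generators. It is characteristic in $G$, since endomorphisms of $G$ lift to the free group.

Let $d_i$ be the positive generator of $t_i(G_0)$, or $1$ if that group is zero. Since $G_0$ is normal, $d_{i\sigma_g}=d_i$ for all $g\in G$. Subdividing ray $i$ into $d_i$ rays, and renaming $n$, we may therefore assume that
$$G\le\widehat H_n,\qquad G_0\le H_n,\qquad t_i(G_0)=0\text{ or }\mathbb Z\ \text{ for every }i.\tag{6.1}$$
Two surjections onto $\mathbb Z$ that are positive multiples of each other are equal. So (6.1) makes $G$ synchronous.

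**Proof of Theorem B.** Let $G=\langle g_1,\dots,g_k\rangle$. Before subdividing, test whether $\sigma_g\in\sigma(G)$. If not, then $g\notin G$. If so, the subdivision applies to $g$ as well, and we use Theorem C with $A=G$ and $B=1$. ∎

**Proof of Theorem A.** Assume (6.1). In $(\widehat H_n)^{k+1}\le\widehat H_{n(k+1)}$, put
$$A=\{(x,x\varphi_1,\dots,x\varphi_k):x\in G\},$$
$$B=\{(y,a_1ya_1^{-1},\dots,a_kya_k^{-1}):y\in G\},$$
$$g=(1,a_1b_1^{-1},\dots,a_kb_k^{-1}).$$
Generators of $A$ and $B$ are computable. The equations to be solved say that $x\varphi_j=(a_jxa_j^{-1})(a_jb_j^{-1})$ for all $j$. So they have a solution exactly when $A\cap Bg\ne\emptyset$, that is, when $g\in BA$.

Restricting $x$ and $y$ to $G_0$ gives finite-index subgroups of $A$ and $B$. Since $G_0$ is characteristic, these project onto $G_0$ in every factor. By (6.1), each translation homomorphism on them is zero or surjective. Hence $A$ and $B$ are synchronous, and Theorem C applies.

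Finally, suppose a finitely generated group $\Gamma$ has a subgroup of finite index $m$ that embeds in $H_n$. The induced action embeds $\Gamma$ in $H_n\wr S_m\le\widehat H_{nm}$. Fix the images of the generators under this embedding and apply the algorithm. ∎

## 7. Proof of Theorem D

Without synchrony, a subgroup can link level $m$ of one ray to level $2m$ or $3m$ of another. This lets us simulate an arithmetic machine, in the spirit of Conway [4].

We use the following form of Minsky's theorem [14, Chapter 14], in which two counters are stored as $2^a3^b$ and emptied before halting. There is a deterministic machine with states $0,\dots,Q-1$ and one register $m\in\mathbb N$, for which it is undecidable, given $m$, whether configuration $(u_0,m)$ reaches $(u_\infty,1)$. Here $u_0$ is the initial state and $u_\infty$ is the halting state. Every nonhalting state $u$ has one instruction of the following kinds, with $j\in\{2,3\}$:

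* multiply $m$ by $j$ and go to $u'$;
* if $j\mid m$, divide $m$ by $j$ and go to $u'$, and otherwise go to $u''$.

**A graph on $X_4$.** The *$A$-edges* join $(1,k)$ to $(2,k)$ and to $(3,k)$, for all $k\ge0$. The *$B$-edges* are the following, for all $m\ge0$.

* For a multiplication instruction, join $(1,Qm+u)$ to $(j,Qjm+u')$.
* For a division instruction, join $(1,Qm+u')$ to $(j,Qjm+u)$. If $j\nmid m$, also join $(1,Qm+u)$ to $(1,Qm+u'')$.

Contracting the $A$-edges turns the first three rays into the undirected configuration graph, with $(u,m)$ represented by $Qm+u$. Every configuration has at most one successor, and $(u_\infty,1)$ has none. So the component of $(u_\infty,1)$ consists exactly of the configurations that reach it. It is therefore undecidable whether two given points of ray $1$ are connected.

**The groups.** For positive integers $p_1,p_2,p_3$ with sum $p$, define $\gamma(p_1,p_2,p_3)\in H_4$ as follows. It translates ray $j$ outwards by $p_j$, for $j\le3$. It sends the first $p$ points of ray $4$ onto the vacated points, and translates the rest of ray $4$ inwards by $p$. Put
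$$\alpha=\gamma(1,1,1),\qquad\beta=\gamma(6Q,12Q,18Q).$$

Call the $A$-edges with $k=0$, and the $B$-edges with $0\le m<6$, *initial*. Their images under the nonnegative powers of $\alpha$, respectively $\beta$, are exactly the $A$-edges, respectively the $B$-edges. Their endpoints are among the vacated points, so their images under negative powers lie entirely in ray $4$.

Let $W$ be the $\mathbb F_2$-vector space with basis $(e_y)_{y\in X_4}$. The group $W\rtimes H_4$ acts faithfully on $X_4\times\{0,1\}$. The bijection $((i,m),\varepsilon)\mapsto(i,2m+\varepsilon)$ embeds it in $H_4$, and hence in $H_n$ for all $n\ge4$.

Let $A$ be generated by $\alpha$ and the vectors $e_y+e_z$ for initial $A$-edges $yz$. Define $B$ likewise from $\beta$ and the initial $B$-edges. Then
$$A=W_A\rtimes\langle\alpha\rangle,\qquad B=W_B\rtimes\langle\beta\rangle,$$
where $W_A$ and $W_B$ are spanned by the vectors of the respective edges and by some vectors supported on ray $4$. Both groups are finitely generated and metabelian, and $A$ is synchronous.

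Since $t(\alpha)$ and $t(\beta)$ are linearly independent, $BA\cap W=W_A+W_B$. For $y,z$ on ray $1$, the vector $e_y+e_z$ lies in this sum exactly when $y$ and $z$ are connected. So membership in $BA$ is undecidable.

For the last assertion, let $G=B\times A\le H_4\times H_4\le H_8$, and let $\rho\in\widehat H_8$ exchange the two copies of $X_4$. Then
$$(b,a)^{-1}\rho\,(b,a)=\rho\,(a^{-1}b,\;b^{-1}a).$$
So, for $g\in H_4$, some element of $G$ conjugates $\rho$ to $\rho\,(g^{-1},g)$ exactly when $g\in BA$. ∎

## References

1. Y. Antolín, J. Burillo, A. Martino, *Conjugacy in Houghton's groups*, Publ. Mat. 59 (2015), 3–16.
2. J. R. Büchi, *Weak second-order arithmetic and finite automata*, Z. Math. Logik Grundlagen Math. 6 (1960), 66–92.
3. J. Burillo, S. Cleary, A. Martino, C. E. Röver, *Commensurations and metric properties of Houghton's groups*, Pacific J. Math. 285 (2016), 289–301.
4. J. H. Conway, *Unpredictable iterations*, Proc. 1972 Number Theory Conference, Boulder, 49–52.
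5. C. G. Cox, *Twisted conjugacy in Houghton's groups*, J. Algebra 490 (2017); arXiv:1410.7051.
6. C. G. Cox, P. H. Kropholler, A. Martino, *Finiteness properties of subgroups of Houghton groups of full Hirsch length*, arXiv:2508.07816.
7. J. D. Dixon, B. Mortimer, *Permutation Groups*, Springer, 1996.
8. R. Dong, *Standard bases for shift-stable groups and Subgroup Membership in wreath products*, arXiv:2608.24620.
9. G. D. Forney, M. D. Trott, *The dynamics of group codes: state spaces, trellis diagrams, and canonical encoders*, IEEE Trans. Inform. Theory 39 (1993), 1491–1513.
10. B. Kitchens, *Expansive dynamics on zero-dimensional groups*, Ergodic Theory Dynam. Systems 7 (1987), 249–261.
11. M. Lohrey, B. Steinberg, G. Zetzsche, *Rational subsets and submonoids of wreath products*, Inform. and Comput. 243 (2015), 191–204.
12. J. C. C. McKinsey, *The decision problem for some classes of sentences without quantifiers*, J. Symbolic Logic 8 (1943), 61–76.
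13. C. F. Miller III, *On Group-Theoretic Decision Problems and Their Classification*, Ann. of Math. Studies 68, 1971.
14. M. Minsky, *Computation: Finite and Infinite Machines*, Prentice-Hall, 1967.
15. P. M. Neumann, *The structure of finitary permutation groups*, Arch. Math. 27 (1976), 3–17.
16. *Subgroup and Submonoid Membership in the lampshuffler of $\mathbb Z$*, preprint, arXiv:2610.06108.
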